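\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{{\bf 1}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
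\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{Picard groups, weight structures, and prime tensor ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a symmetric monoidal triangulated category with a bounded weight structure. We prove that its Picard group is the product of the Picard group of the heart with a free abelian group, provided that the heart is residually semi-simple. This class contains the semi-simple hearts of Bondarko and Tabuada, the Schur-finite hearts over any ring, and the hearts of sub-factorial growth. We also show that all invertible objects are pure when the heart is Schur-finite, has indecomposable unit, and locally has no non-trivial thick tensor ideal. The growth bound is sharp: at factorial growth, every abelian group can be realized by invertible objects which, apart from the unit, are not pure. We give applications to (noncommutative) motives and to equivariant ring spectra.
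\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}
A weight structure cuts each object of a triangulated category into pure pieces. This article studies how far the $\otimes$-invertible objects can be from being pure.

Throughout, $(\cT,\otimes,\one)$ is a non-zero (essentially) small symmetric monoidal triangulated category, and $w$ is a bounded weight structure whose heart $\cH$ contains $\one$ and is stable under $\otimes$; see \S\ref{sec:weight}. We assume neither an enhancement nor the existence of duals. Put $R:=\End(\one)$, and let $\rF(\cT)$ be the cokernel of the injective homomorphism
$$\Pic(\cH)\times\bbZ\too\Pic(\cT),\qquad (a,n)\mapsto a[n]\,.$$
Bondarko and Tabuada \cite{BT} say that $\cT$ has the {\em $w$-Picard property} when $\rF(\cT)=0$. They proved this property when the Karoubization of $\cH$ is semi-simple and {\em local} (no two non-zero objects have zero tensor product). The published version \cite[Thm.~1.1]{BT} only requires a full conservative additive symmetric monoidal functor from $\cH$ to such a category. We know of no more general result.

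For other hearts the property often fails. For instance, the complex of permutation modules $\bbF_2[C_2]\to\bbF_2$ is $\otimes$-invertible up to homotopy, but not pure. Such objects have been studied one family at a time: by Fausk, Lewis and May \cite{FLM} for equivariant spectra; by Bachmann \cite{BachThesis}, Miller \cite{Miller}, and G\'omez and Miller \cite{GM} for permutation modules and Artin motives; and by Bachmann \cite{Bach} and De Clercq and Tanania \cite{DT} for mod $p$ motives of quadrics and of homogeneous varieties of inner type. These works use functors specific to each setting, such as geometric fixed points, Brauer quotients and isotropic realizations. We use the prime ideals of the heart instead.

A {\em $\otimes$-ideal} of $\cH$ is a two-sided ideal of morphisms which is stable under tensor product with arbitrary morphisms. A proper $\otimes$-ideal $P$ is {\em prime} if $f\otimes g\in P$ implies $f\in P$ or $g\in P$; see \cite{Kahn,OS}. The {\em radical} of $\cH$ is the ideal of those $f\colon a\to b$ such that $\id_a-gf$ is invertible for all $g\colon b\to a$. Let $\cR$ be the largest $\otimes$-ideal contained in the radical, and let $\Sp(\cH)$ be the set of primes containing $\cR$. A {\em thick ideal} is a class of objects stable under finite sums, retracts, and tensor product with arbitrary objects; prime thick ideals are defined as above. We abbreviate $\id_c\otimes f$ to $c\otimes f$.

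\begin{definition}\label{def:rss}
The category $\cH$ is {\em semi-simple at} a prime $P$ if for every $f\colon a\to b$ there are morphisms $g\colon c\to d$ and $s\colon c\otimes b\to d\otimes a$ such that
$$g\notin P\qquad\text{and}\qquad g\otimes f\equiv(d\otimes f)\circ s\circ(c\otimes f)\pmod P\,.$$
It is {\em residually semi-simple} if it is semi-simple at every $P\in\Sp(\cH)$.
\end{definition}

When $f$ is a matrix over a commutative ring, this is Cramer's rule, with $g$ a largest minor not vanishing modulo $P$. Our main result is the following:

\begin{theorem}\label{thm:main1}
Assume that $\cH$ is residually semi-simple. Then every $P\in\Sp(\cH)$ determines a homomorphism $\deg_P\colon\Pic(\cT)\to\bbZ$, and the following hold:
\begin{itemize}
\item[(i)] A $\otimes$-invertible object $x$ lies in $\cT^{w\geq m}\cap\cT^{w\leq n}$ if and only if $m\leq\deg_P(x)\leq n$ for all $P$. In particular, there is an exact sequence
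$$0\too\Pic(\cH)\too\Pic(\cT)\stackrel{\deg}{\too}\{\text{bounded functions }\Sp(\cH)\to\bbZ\}\,;$$
\item[(ii)] The group $\rF(\cT)$ is free abelian, and $\Pic(\cT)\simeq\Pic(\cH)\times\bbZ\times\rF(\cT)$. In particular, all $\otimes$-invertible objects of finite order lie in $\cH$;
\item[(iii)] If $\cH$ is Krull-Schmidt, then $\deg_P$ depends only on the prime thick ideal $\{a\,|\,\id_a\in P\}$. So if $\cH$ has $r<\infty$ prime thick ideals, then $\rF(\cT)$ has rank at most $r-1$.
\end{itemize}
\end{theorem}

The hypothesis is usually easy to check. Call $\cH$ {\em Schur-finite} if for every object $a$ and every $\fp\in\Spec(R)$, with residue field $\kappa(\fp)$, there is an $n$ such that the permutation action $\kappa(\fp)[S_n]\to\End(a^{\otimes n})\otimes_R\kappa(\fp)$ is not injective. This condition on $a$ passes to retracts.

\begin{example}\label{ex:Schur}
The category $\cH$ is Schur-finite in each of the following cases:
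\begin{itemize}
\item[(i)] For every $a$ there is an $n$ such that the $R$-module $\End(a^{\otimes n})$ is generated by fewer than $n!$ elements;
\item[(ii)] There is a faithful additive symmetric monoidal functor from $\cH$ to finitely generated modules over a commutative ring (use the antisymmetrizers);
\item[(iii)] $\cH$ is $\bbQ$-linear and each object is killed by a Schur functor, as in \cite{Deligne}.
\end{itemize}
\end{example}

\begin{theorem}\label{thm:main2}
Let $I$ be a $\otimes$-ideal contained in the radical of $\cH$. If $\cH/I$ is Schur-finite, or is a full subcategory of a semi-simple abelian category, then $\cH$ is residually semi-simple.
\end{theorem}

These results lead to a criterion for the $w$-Picard property itself. Given a prime ideal $\fp$ of $R$, write $\cH_\fp$ for the Karoubization of $\cH\otimes_RR_\fp$.

\begin{theorem}\label{thm:main3}
Assume that the ring $R$ is indecomposable, and that each maximal ideal $\fm\subset R$ satisfies one of the following conditions:
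\begin{itemize}
\item[(A1)] There is a full conservative additive symmetric monoidal functor from $\cH_\fm$ to a semi-simple abelian symmetric monoidal category;
\item[(A2)] The category $\cH_\fm$ is Schur-finite, and its only thick ideals are $0$ and $\cH_\fm$.
\end{itemize}
Then $\cT$ has the $w$-Picard property.
\end{theorem}

The hypothesis of \cite[Thm.~1.1]{BT} implies that $R$ is local and that (A1) holds. By Nakayama's lemma, (A1) also holds if the $R$-modules of morphisms of $\cH$ are finitely generated and $\cH\otimes_RR/\fm$ has semi-simple Karoubization. In that situation the Noetherian and flatness assumptions of \cite[Thm.~1.2]{BT} are therefore unnecessary.

One would like Theorem \ref{thm:main1}(ii) to hold for every heart, and Theorem \ref{thm:main3} to hold without Schur-finiteness in (A2). Both statements are false:

\begin{theorem}\label{thm:main4}
\begin{itemize}
\item[(i)] Let $K$ be a field and $G$ an abelian group. There is a pair $(\cT,w)$ and a homomorphism $G\to\Pic(\cT)$ such that $G\to\rF(\cT)$ is injective. Moreover, $\cH$ is rigid, Karoubian and local, $R=K$, and $\dim_K\End(a^{\otimes n})\leq n^{O(n)}$ for every $a\in\cH$.
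\item[(ii)] There is a rigid Karoubian $\bbQ$-linear category $\cH$, without non-zero proper $\otimes$-ideals or thick ideals, such that $K^b(\cH)$ contains a $\otimes$-invertible object of order two which is not pure.
\end{itemize}
\end{theorem}

\begin{remark}
When $R$ is a field, Theorem \ref{thm:main1} applies as soon as $\dim\End(a^{\otimes n})\leq n^{o(n)}$ for every $a\in\cH$. By Theorem \ref{thm:main4}(i), the exponent $o(n)$ cannot be replaced by $O(n)$. We do not determine the image of $\deg$; for permutation modules this is done in \cite{Miller,GM}.
\end{remark}

\section{Applications}\label{sec:applications}
Let $k$ be a perfect field and $\Lambda$ a non-zero commutative ring. We do not know whether the category of all Chow motives is residually semi-simple, so we consider subcategories of $\mathrm{DM}_{\mathrm{gm}}(k;\Lambda)$. In each statement below, $\rF$ denotes some free abelian group.

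\subsection{Geometrically split motives}
Let $\mathrm{char}(k)=0$. Let $\cX$ be a class of smooth projective $k$-schemes, stable under products and containing $\Spec(k)$, such that for each $X\in\cX$:
\begin{itemize}
\item[(B1)] The motive $M(X_{\overline k})_\Lambda$ is a finite sum of Tate motives $\Lambda(m)[2m]$;
\item[(B2)] The kernel of $\End(M(X)_\Lambda)\to\End(M(X_{\overline k})_\Lambda)$ is a nil ideal.
\end{itemize}
Let $\mathrm{Chow}(\cX;\Lambda)$ be the Karoubian additive category generated by the motives $M(X)_\Lambda(m)[2m]$, with $X\in\cX$ and $m\in\bbZ$. Let $\mathrm{DM}(\cX;\Lambda)$ be the thick triangulated subcategory which they generate.

\begin{theorem}\label{thm:app1}
We have $\Pic(\mathrm{DM}(\cX;\Lambda))\simeq\Pic(\mathrm{Chow}(\cX;\Lambda))\times\bbZ\times\rF$.
\end{theorem}

\begin{example}
By Rost nilpotence \cite[Thm.~8.2]{CGM}, we may take $\Lambda=\bbZ$ and let $\cX$ consist of all projective homogeneous varieties under semi-simple groups, of inner or outer type.
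\end{example}

\subsection{Schur-finite motives}
Let $\cA$ be a Karoubian additive symmetric monoidal full subcategory of rational Chow motives over $k$, each of whose objects is killed by a Schur functor. Let $\mathrm{D}\cA$ be the thick triangulated subcategory of $\mathrm{DM}_{\mathrm{gm}}(k;\bbQ)$ generated by $\cA$.

\begin{theorem}\label{thm:app2}
We have $\Pic(\mathrm{D}\cA)\simeq\Pic(\cA)\times\bbZ\times\rF$. If $\cA$ is stable under duals and none of its non-zero objects is numerically trivial, then $\rF=0$.
\end{theorem}

\subsection{Noncommutative motives of separable algebras}
Let $\Lambda$ be indecomposable and Noetherian. As in \cite{BT}, let $\mathrm{Sep}(k;\Lambda)$ and $\mathrm{NMSep}(k;\Lambda)$ be the Karoubian additive category and the thick triangulated category generated by the noncommutative motives $U(A)_\Lambda$ of separable $k$-algebras. Their Picard groups are compared in \cite{BT} when the degrees of all finite extensions of $k$ are invertible in $\Lambda$. Without this restriction we obtain:

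\begin{theorem}\label{thm:app3}
We have $\Pic(\mathrm{NMSep}(k;\Lambda))\simeq\Pic(\mathrm{Sep}(k;\Lambda))\times\bbZ\times\rF$.
\end{theorem}

\subsection{Equivariant ring spectra}
Let $\Gamma$ be a finite group and $E\neq0$ a commutative algebra in genuine $\Gamma$-spectra whose negative homotopy Mackey functors vanish. Let $\cD_c(E)$ be the homotopy category of compact $E$-modules. Let $\mathrm P(E)$ consist of the retracts of the modules $E\wedge S_+$, with $S$ a finite $\Gamma$-set.

\begin{theorem}\label{thm:app4}
We have $\Pic(\cD_c(E))\simeq\Pic(\mathrm P(E))\times\bbZ\times\rF$.
\end{theorem}

For the sphere spectrum this follows from the exact sequence of \cite{FLM}, which is the model for Theorem \ref{thm:main1}(i).

\section{Weight structures}\label{sec:weight}
\subsection{Recollections}
We use the cohomological convention of \cite{Bondarko-Weight,BT}. Thus $w$ consists of additive subcategories $\cT^{w\geq n}=\cT^{w\geq0}[-n]$ and $\cT^{w\leq n}=\cT^{w\leq0}[-n]$, which are stable under retracts and are respectively decreasing and increasing in $n$. We have $\Hom(\cT^{w\geq1},\cT^{w\leq0})=0$, and each $x$ fits into distinguished triangles $w_{\geq n+1}x\to x\to w_{\leq n}x$ with outer terms in $\cT^{w\geq n+1}$ and $\cT^{w\leq n}$. Boundedness means that each object lies in some $\cT^{w\geq m}\cap\cT^{w\leq n}$. The objects of $\cT^{w=n}:=\cT^{w\geq n}\cap\cT^{w\leq n}$ are called {\em pure}, and $\cH=\cT^{w=0}$. We need the following facts.
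\begin{itemize}
\item[(W1)] The classes $\cT^{w\geq1}$ and $\cT^{w\leq0}$ are each other's orthogonals. They are generated under extensions by the shifts of $\cH$ which they contain \cite[Prop.~1.3.3 and Cor.~1.5.7]{Bondarko-Weight}.
\item[(W2)] Suppose that an additive subcategory generates a triangulated category as a thick subcategory, and that its objects satisfy $\Hom(a,b[n])=0$ for $n>0$. Then its closure under retracts is the heart of a bounded weight structure \cite[Cor.~2.1.2]{BS}.
\item[(W3)] Each $x\in\cT^{w\geq m}\cap\cT^{w\leq n}$ has a finite weight Postnikov tower. It gives a {\em weight complex} $(t(x),\partial)$ over $\cH$, in degrees $m,\dots,n$, which is unique up to homotopy equivalence. If $n=0$, it also gives a morphism $i\colon t(x)^0\to x$ with $i\partial=0$ and with cone in $\cT^{w\leq-1}$ \cite[\S1.3]{Bondarko-Pure}.
\item[(W4)] For an additive functor $\Phi\colon\cH\to\mathrm{Ab}$, the assignment $x\mapsto H^0(\Phi(t(x)))$ is a homological functor. Its value on a morphism is computed by any lift of this morphism to the towers \cite[Thm.~2.1.2]{Bondarko-Pure}.
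\item[(W5)] For a homological functor $\Psi\colon\cT\to\mathrm{Ab}$, there is a convergent spectral sequence $E_1^{pq}=\Psi(t(x)^p[q])\Rightarrow\Psi(x[p+q])$, whose first differential is induced by $\partial$ \cite[Thm.~2.3.2]{Bondarko-Weight}.
\end{itemize}
By (W1), we have $\cT^{w\leq m}\otimes\cT^{w\leq n}\subset\cT^{w\leq m+n}$, and similarly for lower bounds. If $x$ is $\otimes$-invertible, then $\Hom(x^{-1},z)\simeq\Hom(\one,x\otimes z)$ and $\Hom(z,x)\simeq\Hom(z\otimes x^{-1},\one)$. Using (W1) again, we get
\begin{equation}\label{eq:inverse}
x\in\cT^{w\leq n}\quad\Longleftrightarrow\quad x^{-1}\in\cT^{w\geq-n}\,.
\end{equation}

\subsection{Weights at a prime ideal}
We regard $u\colon c\otimes a\to d\otimes a'$ as a {\em morphism from $a$ to $a'$ with parameters} $c,d$. Given also $v\colon c'\otimes a'\to d'\otimes a''$, we write
$$v\ast u\colon c'\otimes c\otimes a\too d'\otimes d\otimes a''$$
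for the morphism which applies $u$ and then $v$, moving the parameters by the symmetry. This operation is bilinear and associative. If $u$ or $v$ is of the form $g\otimes\id$, it amounts to tensoring the other one with $g$, up to the order of the parameters. We omit the star when $u$ or $v$ is an ordinary morphism. Thus the congruence of Definition \ref{def:rss} reads $g\otimes f\equiv fsf$.

Let $P$ be a prime and $C$ a bounded complex over $\cH$. Let $J_P^n(C)$ be the set of morphisms $g\colon c\to d$ such that
$$g\otimes C^n\equiv\partial s+s'\partial\pmod P$$
for some $s\colon c\otimes C^n\to d\otimes C^{n-1}$ and $s'\colon c\otimes C^{n+1}\to d\otimes C^n$. This is a $\otimes$-ideal containing $P$. Composing the congruence with a homotopy equivalence and its inverse shows that $J^n_P(C)$ depends only on the homotopy type of $C$. We define
$$\wt_P(C):=\{n\in\bbZ\,|\,J_P^n(C)=P\},\qquad\wt_P(x):=\wt_P(t(x))\quad(x\in\cT)\,.$$
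We have $\wt_P(\one)=\{0\}$, and $\wt_P(x)\subset[m,n]$ for $x\in\cT^{w\geq m}\cap\cT^{w\leq n}$.

\begin{lemma}\label{lem:test}
Suppose that $g\otimes\partial^n\equiv\partial^ns\partial^n$ and $g'\otimes\partial^{n-1}\equiv\partial^{n-1}s'\partial^{n-1}$ modulo $P$, where $g,g'\notin P$. Put
$$\zeta:=g\otimes C^n-s\partial^n,\qquad\alpha:=g'\otimes C^n-\partial^{n-1}s'\,.$$
Then $\partial\zeta$ and $\alpha\partial$ belong to $P$. Moreover, $n\in\wt_P(C)$ if and only if $\alpha\ast\zeta\notin P$.
\end{lemma}
\begin{proof}
The first claim is immediate. We have
$$\alpha\ast\zeta=g'\otimes g\otimes C^n-(g'\otimes s)\partial-\partial(s'\ast\zeta)\,.$$
So if $\alpha\ast\zeta\in P$, then $g'\otimes g\in J^n_P(C)\setminus P$. Conversely, let $h\in J^n_P(C)\setminus P$. The first claim gives $\alpha\ast(h\otimes C^n)\ast\zeta\in P$. Hence $h\otimes(\alpha\ast\zeta)\in P$, and so $\alpha\ast\zeta\in P$.
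\end{proof}

\section{Proof of Theorem \ref{thm:main1}}
The proof rests on two propositions. The first needs no assumption on the heart.

\begin{proposition}[Detection]\label{prop:detection}
Let $x$ be a $\otimes$-invertible object which lies in $\cT^{w\leq n}$ but not in $\cT^{w\leq n-1}$. Then $n\in\wt_P(x)$ for some $P\in\Sp(\cH)$.
\end{proposition}
\begin{proof}
We may assume that $n=0$. Take $C=t(x)$ and $i\colon C^0\to x$ as in (W3). We have $i\neq0$, since otherwise $x$ would be a retract of the cone of $i$.

Let $\Sigma$ be the set of morphisms $e\colon b\to\one$ of $\cH$ such that $i$ factors through $e\otimes x\colon b\otimes x\to x$. The cone of $b\otimes i$ lies in $\cT^{w\leq-1}$, so every morphism $C^0\to b\otimes x$ lifts to $b\otimes C^0$. Therefore $e\in\Sigma$ if and only if there is an $r\colon C^0\to b\otimes C^0$ with
\begin{equation}\label{eq:Sigma}
i=(e\otimes x)\circ(b\otimes i)\circ r=i\circ(e\otimes C^0)\circ r\,.
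\end{equation}
The set $\Sigma$ contains $\id_\one$. It is stable under $\otimes$: for $e'\in\Sigma$, substitute a factorization of $i$ through $e'\otimes x$ into the middle term of \eqref{eq:Sigma}.

We claim that {\em a $\otimes$-ideal $I$ meets $\Sigma$ if and only if $i=i\gamma$ for some $\gamma\in I$}. One implication follows from \eqref{eq:Sigma}. For the other, let $y:=x^{-1}$. Choose isomorphisms $\epsilon\colon x\otimes y\to\one$ and $\eta\colon\one\to y\otimes x$ with $(\epsilon\otimes x)(x\otimes\eta)=\id_x$. By \eqref{eq:inverse} we have $y\in\cT^{w\geq0}$. So a weight decomposition gives $q\colon y\to y_0$, with $y_0\in\cH$ and with fiber in $\cT^{w\geq1}$. The fiber of $C^0\otimes q$ has no non-zero morphism to $\one$. Hence
$$\epsilon\circ(i\otimes y)=e_0\circ(C^0\otimes q)\qquad\text{for some }e_0\colon C^0\otimes y_0\to\one\,.$$
Since $i=i\gamma$, the same equality holds with $e:=e_0\circ(\gamma\otimes y_0)\in I$ in place of $e_0$. Consequently $i=(\epsilon\otimes x)(i\otimes y\otimes x)(C^0\otimes\eta)$ factors through $e\otimes x$. This proves the claim.

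If $\gamma$ is radical, then $i=i\gamma$ forces $i=0$. Thus $\cR$ is disjoint from $\Sigma$. By Zorn's lemma, there is a $\otimes$-ideal $P\supset\cR$ which is maximal among those disjoint from $\Sigma$. It is prime. Indeed, if $f,f'\notin P$, then the $\otimes$-ideals $P+\langle f\rangle$ and $P+\langle f'\rangle$ contain elements $e$ and $e'$ of $\Sigma$. Then $e\otimes e'\in P+\langle f\otimes f'\rangle$, so $f\otimes f'\notin P$.

Suppose that $0\notin\wt_P(x)$. By maximality, $J^0_P(C)$ contains some $e\in\Sigma$. As $C^1=0$, we have $e\otimes C^0=\partial s+\pi$ with $\pi\in P$. Since $i\partial=0$, equation \eqref{eq:Sigma} gives $i=i\pi r$. By the claim, $P$ meets $\Sigma$, which is a contradiction.
\end{proof}

The second proposition adapts the spectral sequence argument of \cite[\S4]{BT}.

\begin{proposition}[K\"unneth]\label{prop:Kunneth}
Assume that $\cH$ is semi-simple at $P$, and let $x,y\in\cT$. If $\wt_P(x)$ or $\wt_P(y)$ is empty, so is $\wt_P(x\otimes y)$. Otherwise $\wt_P(x\otimes y)$ is non-empty, we have
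$$\max\wt_P(x\otimes y)=\max\wt_P(x)+\max\wt_P(y)\,,$$
and the same formula holds for the minima.
\end{proposition}
\begin{proof}
Choose a family $(g_j\colon c_j\to d_j)$ of morphisms outside $P$, in which each such morphism occurs infinitely often. For a finite set $S$ of indices, let $g_S\colon c_S\to d_S$ be the tensor product of the $g_j$ with $j\in S$. Define an additive functor $\Phi\colon\cH\to\mathrm{Ab}$ by
$$\Phi(a):=\colim_S\Hom_{\cH/P}(c_S,d_S\otimes a)\,,$$
where the transition map for $S\subset S'$ is the tensor product with $g_{S'\setminus S}$. These maps are injective because $P$ is prime.

Given bounded complexes $C$ and $D$, take the cohomology of the double complex $\Phi(C^p\otimes D^q)$ first along $D$ and then along $C$, and call the result $E_2^{pq}$. We claim that
\begin{equation}\label{eq:E2}
E_2^{pq}\neq0\quad\Longleftrightarrow\quad p\in\wt_P(C)\ \text{ and }\ q\in\wt_P(D)\,.
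\end{equation}
The following computations take place in $\cH/P$.

A class in $E_2^{pq}$ is represented at some stage $S$ by a morphism $h$ with $\partial_Dh=0$ and $\partial_Ch=\partial_Dh'$ for some $h'$. For any $g\notin P$, it is also represented by $g\otimes h$. If $p\notin\wt_P(C)$, choose $g\notin P$ with $g\otimes C^p=\partial s+s'\partial$. Letting $s$ and $s'$ act on the factor $C$, we find
$$g\otimes h=\partial_C(s\ast h)+\partial_D(s'\ast h'),\qquad\partial_D(s\ast h)=0\,.$$
So the class vanishes. If $q\notin\wt_P(D)$, the same computation on the factor $D$ gives $g\otimes h=\partial_D(s\ast h)$, and the class vanishes again.

Now let $p\in\wt_P(C)$ and $q\in\wt_P(D)$. Lemma \ref{lem:test} provides $\zeta,\alpha$ for $C^p$ and $\zeta',\alpha'$ for $D^q$. Up to symmetry, $\zeta\otimes\zeta'$ is a morphism $u\to v\otimes C^p\otimes D^q$ for certain objects $u$ and $v$. Choose an index $j$ with $g_j=\id_{\one\oplus u\oplus v}$, and extend $\zeta\otimes\zeta'$ by zero to $h\colon c_j\to d_j\otimes C^p\otimes D^q$. Both differentials kill $h$. If its class in $E_2^{pq}$ were zero, we would have $g_S\otimes h=\partial_Ch_1+\partial_Dh_2$ for some $S,h_1,h_2$. Applying $(\alpha\otimes\alpha')\ast-$ would give
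$$g_S\otimes(\alpha\ast\zeta)\otimes(\alpha'\ast\zeta')=0\,.$$
This is impossible, because none of the three factors lies in $P$. So \eqref{eq:E2} holds.

For $z\in\cT$, put $\rH^n(z):=H^n(\Phi(t(z)))$. The case $D=\one$ of \eqref{eq:E2} shows that $\rH^n(z)\neq0$ if and only if $n\in\wt_P(z)$. Now take $C=t(x)$ and $D=t(y)$. For $a\in\cH$, the functor $a\otimes-$ sends a weight Postnikov tower of $y$ to one of $a\otimes y$, naturally in $a$. Hence (W4), together with (W5) applied to $\rH^0(-\otimes y)$, gives a convergent spectral sequence
$$E_1^{pq}=H^q(\Phi(C^p\otimes D))\Rightarrow\rH^{p+q}(x\otimes y)$$
whose second page is the one above. By \eqref{eq:E2}, this page has support $\wt_P(x)\times\wt_P(y)$. If the support is empty, the abutment is zero. Otherwise, the differentials of bidegree $(r,1-r)$ with $r\geq2$ can neither enter nor leave its corners $(\max,\max)$ and $(\min,\min)$. These two terms survive, and the result follows.
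\end{proof}

We can now prove Theorem \ref{thm:main1}. Let $P\in\Sp(\cH)$ and let $x$ be $\otimes$-invertible. Since $\wt_P(x\otimes x^{-1})=\{0\}$, Proposition \ref{prop:Kunneth} shows that $\wt_P(x)$ has exactly one element. We call it $\deg_P(x)$. By the same proposition, $\deg_P$ is a homomorphism. Note that $\deg_P(\one[n])=-n$.

\subsection*{Item (i)}
We already know that $\wt_P(x)\subset[m,n]$ if $x\in\cT^{w\geq m}\cap\cT^{w\leq n}$. Since $x\neq0$ and $w$ is bounded, there is a least $l$ with $x\in\cT^{w\leq l}$. Proposition \ref{prop:detection} shows that $l=\max_P\deg_P(x)$. This settles the upper bound. The lower bound follows by applying it to $x^{-1}$ and using \eqref{eq:inverse}. In particular, $\deg(x)=0$ if and only if $x$ and $x^{-1}$ lie in $\cH$.

\subsection*{Item (ii)}
Proposition \ref{prop:detection}, with $x=\one$, provides an element $P_0\in\Sp(\cH)$. By item (i), the map $x\mapsto\deg(x)-\deg_{P_0}(x)$ embeds $\rF(\cT)$ in the group of bounded functions $\Sp(\cH)\to\bbZ$. N\"obeling \cite{Nobeling} proved that the bounded integer-valued functions on any set form a free abelian group. So $\rF(\cT)$ is free, and the surjection $\Pic(\cT)\to\rF(\cT)$ splits.

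\subsection*{Item (iii)}
For a $\otimes$-ideal $I$, put $\ob(I):=\{a\,|\,\id_a\in I\}$. Given $P\in\Sp(\cH)$, let $Q$ be the sum of all $\otimes$-ideals $I$ with $\ob(I)\subset\ob(P)$. Indecomposable objects have local endomorphism rings, so $\ob(Q)=\ob(P)$. Each $\otimes$-ideal strictly containing $Q$ contains $\id_c$ for some $c\notin\ob(P)$. Such objects $c$ are stable under $\otimes$, so $Q$ is prime. Thus $Q\in\Sp(\cH)$, and $Q$ depends only on $\ob(P)$. It now suffices to show that $\wt_P(C)\subset\wt_Q(C)$ for every bounded complex $C$.

Let $n\notin\wt_Q(C)$, and choose $c\notin\ob(P)$ with $\id_c\in J_Q^n(C)$. As $\cH$ is Krull-Schmidt, $c\otimes C$ is homotopy equivalent to a complex $D$ with radical differentials. We have $\id_\one\in J^n_Q(D)$. So the identity of $D^n$ is congruent modulo $Q$ to a radical morphism, and hence $D^n\in\ob(Q)=\ob(P)$. It follows that $\id_\one\in J^n_P(D)$, that is, $\id_c\in J^n_P(C)$. Thus $n\notin\wt_P(C)$.

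\section{Proof of Theorem \ref{thm:main2}}
Every $P\in\Sp(\cH)$ contains $I$, so it is enough to show that $\cH/I$ is semi-simple at all of its primes. We may therefore assume that $I=0$. In a full subcategory of a semi-simple abelian category, each $f$ satisfies $f=fsf$ for some $s$, and we take $g=\id_\one$.

Suppose now that $\cH$ is Schur-finite. Let $P$ be a prime, let $\fp:=P\cap R$, and let $f\colon a\to b$. As $P$ is prime, $R/\fp$ is a domain and the groups of morphisms of $\cH/P$ are torsion-free $R/\fp$-modules. Clearing denominators, we find an $n$ and a non-zero $\theta\in(R/\fp)[S_n]$ such that $f^{\otimes n}\circ\theta=0$ in $\cH/P$. Take $n$ minimal with this property; then $n\geq1$.

After multiplying $\theta$ on the right by a permutation, we may assume that its part $\theta_0$ supported on $S_{n-1}$ is non-zero. By minimality, $g:=f^{\otimes(n-1)}\circ\theta_0$ is non-zero in $\cH/P$. We have $f^{\otimes n}\circ\theta_0=g\otimes f$. A permutation $\sigma\notin S_{n-1}$ moves the last factor to a position $j<n$, and therefore
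$$f^{\otimes n}\circ\sigma=(b^{\otimes(n-1)}\otimes f)\circ s_\sigma\circ(a^{\otimes(n-1)}\otimes f)\,.$$
Here $s_\sigma\colon a^{\otimes(n-1)}\otimes b\to b^{\otimes(n-1)}\otimes a$ permutes the factors by $\sigma$, and then applies $f$ in all positions except $j$ and $n$. The relation $f^{\otimes n}\circ\theta=0$ thus reads $g\otimes f=fsf$, where $s$ is a linear combination of the $s_\sigma$. This is the required congruence.

\section{Proof of Theorem \ref{thm:main3}}
We first record two known facts about symmetric groups. The first is essentially Formanek's theorem on the semiprimitivity of $\kappa[S_\infty]$; see \cite{Formanek}.

\begin{lemma}\label{lem:symmetric}
Let $R$ be a commutative local ring with residue field $\kappa$.
\begin{itemize}
\item[(i)] For every non-zero $\theta\in\kappa[S_n]$ there is an $m\geq n$ such that the two-sided ideal generated by $\theta$ in $\kappa[S_m]$ contains a non-zero idempotent.
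\item[(ii)] Every primitive idempotent of $\kappa[S_n]$ is conjugate to the image of an idempotent of $R[S_n]$.
\end{itemize}
\end{lemma}
\begin{proof}
Prime fields are splitting fields for $S_n$, so both claims are clear if $\mathrm{char}(\kappa)=0$. Let $\mathrm{char}(\kappa)=p>0$.

(i) We may assume that the identity occurs in $\theta$. Let $m:=p+\cdots+p^n$. Let $\tau\in S_m$ be a product of $n$ disjoint cycles, the $j$th of which has length $p^j$ and contains $j$. For $\sigma\in S_n$, the cycles of $\tau\sigma$ have lengths $\sum_{j\in O}p^j$, where $O$ runs through the orbits of $\sigma$. So $\tau\sigma$ has $p$-power order exactly when $\sigma=1$. For $\xi=\sum\xi_\sigma\sigma\in\kappa[S_m]$, let $\ell(\xi)$ be the sum of the coefficients of the elements of $p$-power order. Since $\xi^p\equiv\sum\xi_\sigma^p\sigma^p$ modulo the span of the commutators, we have $\ell(\xi^p)=\ell(\xi)^p$. As $\ell(\tau\theta)\neq0$, the element $\tau\theta$ is not nilpotent. Finally, a non-nil ideal of a finite dimensional algebra contains a non-zero idempotent.

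(ii) After conjugation, the idempotent lies in $\bbF_p[S_n]$, and so lifts to $\bbZ_p[S_n]$. Since $\bbQ[S_n]$ is a product of matrix algebras over $\bbQ$, its idempotents are dense among those of $\bbQ_p[S_n]$. Hence there is an idempotent lift in $\bbZ_{(p)}[S_n]$, and this ring maps to $R[S_n]$.
\end{proof}

\subsection*{The local case}
Assume that $R$ is local, with maximal ideal $\fm$ and residue field $\kappa$, and that $\cH$ is Karoubian. A $\otimes$-ideal is proper exactly when its intersection with $R$ lies in $\fm$. Hence there is a largest proper $\otimes$-ideal $N$. It is prime, and it contains $\fm$ and $\cR$. Under either (A1) or (A2), Theorem \ref{thm:main2} shows that $\cH$ is residually semi-simple; note that the kernel of a conservative additive functor lies in the radical. We will show that $\deg_P=\deg_N$ for all $P\in\Sp(\cH)$. By Theorem \ref{thm:main1}(i), all $\otimes$-invertible objects are then pure.

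Assume (A1). Each morphism $f$ satisfies $f\equiv fsf\pmod\cR$ for some $s$. So in Lemma \ref{lem:test} we may take $g=g'=\id_\one$, and use the same $\alpha$ and $\zeta$ for all $P\in\Sp(\cH)$. Since $P\subset N$, we get $\wt_N(x)\subset\wt_P(x)$, as required.

Assume (A2). We will prove that $N$ lies in the radical, so that $\Sp(\cH)=\{N\}$. It suffices to show that every $f\colon a\to a$ with $f\equiv\id_a\pmod N$ has a right inverse. The thick ideal $\ob(N)$ is proper, hence zero. So $N$ contains no non-zero idempotent.

Let $I_n$ be the kernel of $\kappa[S_n]\to\End_{\cH/N}(a^{\otimes n})$. By Schur-finiteness and Lemma \ref{lem:symmetric}(i), some $I_n$ contains a primitive idempotent $e$. Take $n$ minimal; then $n\geq1$, since $I_0=0$. By Lemma \ref{lem:symmetric}(ii), we may assume that $e$ lifts to an idempotent $\tilde e\in R[S_n]$. It acts on $a^{\otimes n}$ as an idempotent of $N$, hence as zero.

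Write $\theta\mapsto\theta_0$ for the projection to the part supported on $S_{n-1}$. The homomorphisms of left $\kappa[S_{n-1}]$-modules $\kappa[S_n]\to\kappa[S_{n-1}]$ are the maps $\xi\mapsto(\xi\xi')_0$, with $\xi'\in\kappa[S_n]$. Therefore the projection of $\kappa[S_n]e\kappa[S_n]$ is the trace ideal of the non-zero projective $\kappa[S_{n-1}]$-module $\kappa[S_n]e$. This ideal contains a non-zero idempotent, so it is not contained in $I_{n-1}$. We conclude that there is a $\theta\in R[S_n]\tilde eR[S_n]$ such that $\theta_0$ acts on $a^{\otimes(n-1)}$ by a morphism outside $N$.

Put $g:=\theta_0\circ f^{\otimes(n-1)}$. Since $f\equiv\id_a$, we have $g\notin N$. For $\sigma\notin S_{n-1}$, the morphism $\sigma\circ(f^{\otimes(n-1)}\otimes a)$ is of the form $(a^{\otimes(n-1)}\otimes f)\circ s_\sigma$. So the relation $\theta\circ(f^{\otimes(n-1)}\otimes a)=0$ gives $g\otimes a=fs$ for some $s$ with parameters. The morphisms $g$ admitting such an equation form a $\otimes$-ideal. It is not contained in $N$, so it contains $\id_\one$. Thus $f$ has a right inverse.

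\subsection*{The general case}
For $\fp\in\Spec(R)$, let $\cT_\fp$ be the Karoubization of $\cT\otimes_RR_\fp$. It is a symmetric monoidal triangulated category, and $\cT\to\cT_\fp$ is exact and symmetric monoidal; see \cite[Thm.~3.6]{Balmer} and \cite[Thm.~1.5]{BaS}. By (W2), $\cT_\fp$ carries a bounded weight structure with heart $\cH_\fp$, and by (W1) the functor $\cT\to\cT_\fp$ preserves weight bounds.

Let $x\in\cT$ be $\otimes$-invertible, and let $U_n$ be the set of $\fp$ such that $x\in\cT_\fp^{w=n}$. This condition says that the morphisms $w_{\geq n+1}x\to x$ and $x\to w_{\leq n-1}x$ vanish at $\fp$, so $U_n$ is open. The sets $U_n$ are disjoint, because $x\neq0$ in $\cT_\fp$. By the local case their union contains all closed points, so it is the whole of $\Spec(R)$. As $\Spec(R)$ is connected, it equals some $U_n$. The two morphisms above then vanish in $\cT$, and so $x\in\cT^{w=n}$. By \eqref{eq:inverse}, $x[n]$ belongs to $\Pic(\cH)$.

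\section{Proof of Theorem \ref{thm:main4}}
\subsection*{Two categories of functions}
We use the second Delannoy category of Harman and Snowden \cite{HS} (see also \cite{CS}), and its functor to the first Delannoy category, due to Coulembier, Harman and Snowden \cite{CHS}. The following elementary description is all that we need.

Let $Y$ be the interval $(0,1]$. Let $\chi$ be the additive Euler characteristic of semi-algebraic sets, which equals $(-1)^d$ on an open $d$-cell. Integration against $\chi$ satisfies Fubini's theorem \cite{Viro}. Define a category $\cC'$ with objects $W^{\otimes n}$, $n\geq0$. Its morphisms $W^{\otimes n}\to W^{\otimes m}$ are the functions $Y^m\times Y^n\to K$ which depend only on the order type of the $m+n$ coordinates and on which of them equal $1$. Composition is given by
$$(\psi\circ\varphi)(u,u'')=\int\psi(u,u')\,\varphi(u',u'')\,d\chi(u')\,,$$
and the tensor product is the external product of functions. The identities, the symmetry, and a self-duality of $W$ are given by characteristic functions of diagonals.

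Let $\cC\subset\cC'$ consist of the functions which depend only on the order type. It is stable under composition. To see this, let $t$ be the largest coordinate of $(u,u'')$, with $t=0$ if there is none, and split the integral according to the order type of $(u,u',u'')$. A piece on which no coordinate of $u'$ exceeds $t$ is an open cell, whose dimension depends only on the order type. Every other piece has a factor $\{t<v_1<\cdots<v_l\leq1\}$ with $l\geq1$. This factor has $\chi=0$, both for $t<1$ and for $t=1$.

Replace $\cC$ and $\cC'$ by their Karoubian additive envelopes. Both are rigid, and $\cC\to\cC'$ is faithful and symmetric monoidal. Let $\delta\colon W\to\one$ and $\delta^\vee\colon\one\to W$ be given by the characteristic function of $\{1\}$. They lie in $\cC'$ but not in $\cC$. Let $\eta\colon\one\to W$ be the constant function $1$. It lies in $\cC$, and $\delta\eta=\id_\one$. We will use the following property:
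\begin{itemize}
\item[($\star$)] Each $\varphi\in\cC'(\one,W^{\otimes n})$ is a sum $\varphi^++\varphi^-$, where $\varphi^+$ lies in $\cC$ and $\varphi^-$ is killed by applying $\delta$ to any one factor.
\end{itemize}
For $n=0$, take $\varphi^+=\varphi$. For $n>0$, let the value of $\varphi^+$ on an order type be the value of $\varphi$ on the tuples of that type whose largest coordinate is $1$.

\subsection*{Item (i)}
Let $\mathrm{Gr}_G\cC'$ be the category of finitely supported $G$-graded objects of $\cC'$, with no signs in the symmetry. Form the fiber product of stable symmetric monoidal $\infty$-categories
$$K^b(\cC)\times_{K^b(\cC')}K^b(\mathrm{Gr}_G\cC')\,,$$
and let $\cD$ be its homotopy category. It is Karoubian, since the three terms are. By a {\em marked object} we mean an object of $\cC$ together with a $G$-grading of its image in $\cC'$. Marked objects give objects of $\cD$, and they are stable under tensor products and duals. For marked objects $a$ and $b$, let $\cC'(a,b)_0$ be the space of morphisms preserving the gradings. The Mayer-Vietoris sequence for mapping spectra gives
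\begin{equation}\label{eq:MV}
\Hom_\cD(a,b[n])=\begin{cases}\cC(a,b)\cap\cC'(a,b)_0&n=0\,,\\ \cC'(a,b)/\big(\cC(a,b)+\cC'(a,b)_0\big)&n=1\,,\\0&\text{otherwise}\,.\end{cases}
\end{equation}
A sequence $0\to a'\to a\to a''\to0$ of marked objects which is split exact in $\cC$ is also split exact in each degree in $\cC'$. Hence it gives a distinguished triangle in $\cD$.

Place $W$ in degree $0$. For $g\in G$, let $L_g$ be the object $\one$ placed in degree $g$. Then $L_0=\one$ and $L_g\otimes L_h\simeq L_{g+h}$. Next, put $V:=W\oplus\one\oplus W$, and consider the morphisms of $\cC'$
$$\lambda:=(\delta,\id,0)\colon V\to\one,\qquad\mu:=(0,\id,\delta^\vee)\colon\one\to V\,.$$
We have $\lambda\mu=\id$. Let $V_g$ be the object $V$, with the image of $\mu$ in degree $g$ and the kernel of $\lambda$ in degree $0$. Duality exchanges $\lambda$ and $\mu$, up to swapping the two copies of $W$. So $V_g^\vee\simeq V_{-g}$.

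Let $\cH$ consist of the retracts of finite sums of the objects
\begin{equation}\label{eq:generators}
V_{g_1}\otimes\cdots\otimes V_{g_r}\otimes W^{\otimes m},\qquad r,m\geq0\,,
\end{equation}
and let $\cT\subset\cD$ be the thick subcategory which they generate. The category $\cH$ is symmetric monoidal and rigid.

We claim that $\Hom_\cD(a,b[1])=0$ for $a,b\in\cH$. By duality, we may take $a=\one$ and $b$ as in \eqref{eq:generators}. Since $\delta\eta=\id$, a unipotent automorphism of $V$ in $\cC$ turns $\lambda$ into $(\delta,0,0)$. In these new coordinates, $V^{\otimes r}\otimes W^{\otimes m}$ is a sum of tensor powers of $W$. On each summand, applying $\lambda$ to one copy of $V$ is either zero or the application of $\delta$ to one factor. So by ($\star$), each $\varphi\in\cC'(\one,b)$ is the sum of a morphism of $\cC$ and a morphism killed by all $r$ copies of $\lambda$. The latter lands in $\ker(\lambda)^{\otimes r}\otimes W^{\otimes m}$, which has degree $0$. The claim follows from \eqref{eq:MV}. By (W2), $\cH$ is the heart of a bounded weight structure $w$ on $\cT$.

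The filtration $0\oplus0\oplus W\subset0\oplus\one\oplus W\subset V$ is stable under the projector $\mu\lambda$. This projector induces $0$, $\id$ and $0$ on the successive quotients. Thus $V_g$ is filtered by marked objects with quotients $W$, $L_g$ and $W$. It follows that $L_g\in\cT$, and we obtain a homomorphism $G\to\Pic(\cT)$. For $g\neq0$, formula \eqref{eq:MV} gives
$$\Hom(W,L_g[1])=\cC'(W,\one)/\cC(W,\one),\qquad\Hom(L_g,W[1])=\cC'(\one,W)/\cC(\one,W)\,.$$
These spaces contain the non-zero classes of $\delta$ and $\delta^\vee$. So $L_g$ lies neither in $\cT^{w\leq0}$ nor in $\cT^{w\geq0}$, and it is not pure. Therefore $G\to\rF(\cT)$ is injective.

By \eqref{eq:MV}, the forgetful functor $\cH\to\cC$ is faithful. Hence $R=K$, and $\cH$ is local because external products of non-zero functions are non-zero. Finally, an $l$-tuple has at most $l^l$ order types. If $a$ is a retract in $\cC$ of a sum of $m$ objects $W^{\otimes j}$, with $j\leq d$ and $d\geq1$, then $\dim_K\End(a^{\otimes n})\leq m^{2n}(2dn)^{2dn}$.

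\subsection*{Item (ii)}
Take $K=\bbQ$ and $G=\bbZ/2\bbZ$ in the above construction, and call the resulting heart $\cH_0$. There are no non-zero morphisms $a\to b[n]$ with $a,b\in\cH_0$ and $n\neq0$. So the weight complex functor $\cT\to K^b(\cH_0)$ is an equivalence. It is symmetric monoidal by Aoki's theorem \cite{Aoki}, since $\cT$ comes from a stable symmetric monoidal $\infty$-category. The object $L_1$ corresponds to a complex
$$x=(W\too V_1\stackrel{\partial}{\too}W)$$
in degrees $-1,0,1$. We have $x\otimes x\simeq\one$, and $\partial$ has no section because $L_1\notin\cT^{w\leq0}$.

Consider the $\bbQ$-linear symmetric monoidal functors $\cH_0\to\cH'$ which are the identity on objects. Call $\cH'$ {\em admissible} if $\partial$ has no section in $\cH'$. Filtered colimits of admissible categories are admissible. We claim that {\em for every morphism $e\colon c\to\one$ of an admissible $\cH'$, there is a functor $\cH'\to\cH''$ to an admissible category in which $e$ is zero or has a section}.

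If $\cH'/\langle e\rangle$ is admissible, we are done. Otherwise $\id_W=\partial s+(e\otimes W)r$ for some $s$ and some $r\colon W\to c\otimes W$. Substituting this identity into itself, we get for every $n$ an identity
\begin{equation}\label{eq:iterate}
\id_W=\partial s_n+(e^{\otimes n}\otimes W)r_n\,.
\end{equation}
Define $\cH''$ by the colimit of coinvariants
$$\cH''(a,b):=\colim_n\cH'(c^{\otimes n}\otimes a,b)_{S_n}\,,$$
with transition maps $e\otimes-$, with composition induced by $\ast$, and with tensor product induced by $\otimes$. The class of $\id_c$ at stage $1$ is a section of $e$. Suppose that $\partial$ had a section in $\cH''$. Since $e^{\otimes n}$ is $S_n$-invariant, averaging would show that $e^{\otimes n}\otimes W$ factors through $\partial$ in $\cH'$ for some $n$. By \eqref{eq:iterate}, $\partial$ would have a section in $\cH'$. So $\cH''$ is admissible, and the claim holds.

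Apply the claim, by transfinite induction, to all morphisms of $\cH_0$ with target $\one$. This gives an admissible category $\cH_1$. Repeat the process to get $\cH_2,\cH_3,\dots$, and let $\cH$ be the Karoubization of their colimit. It is rigid, and each of its non-zero morphisms with target $\one$ has a section. By duality, each non-zero morphism generates $\cH$ as a $\otimes$-ideal. Likewise, $\one$ is a retract of $a^\vee\otimes a$ for each $a\neq0$, so there is no non-zero proper thick ideal.

The image of $x$ in $K^b(\cH)$ has square $\one$. If it were pure, it would therefore have weight $0$. Then $\Hom(W[-1],x)$ would vanish, and $\partial$ would have a section in $\cH$. This is not the case, so $x$ is not pure.

\section{Proof of Theorems \ref{thm:app1}, \ref{thm:app2}, \ref{thm:app3} and \ref{thm:app4}}
In each case, (W2) shows that the additive category in the statement is the heart of a bounded weight structure. The vanishing of positive extensions is proved in \cite[\S6]{Bondarko-Weight} for Chow motives and in \cite{BT} for separable algebras. For $E$-modules, it follows from connectivity and the self-duality of $E\wedge S_+$. By Theorem \ref{thm:main1}(ii), it remains to check the hypothesis of Theorem \ref{thm:main2}.

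\subsection*{Theorem \ref{thm:app1}}
Let $I$ be the kernel of base change to $\overline k$. By (B2), it lies in the radical. By (B1), the quotient by $I$ has a faithful symmetric monoidal functor to finitely generated projective $\Lambda$-modules. So Example \ref{ex:Schur}(ii) applies.

\subsection*{Theorem \ref{thm:app2}}
The first claim follows from Example \ref{ex:Schur}(iii). If $a$ is not numerically trivial, it has an endomorphism of non-zero trace, and so $\one$ is a retract of $a^\vee\otimes a$. The additional assumptions therefore imply (A2), and Theorem \ref{thm:main3} gives $\rF=0$.

\subsection*{Theorem \ref{thm:app3}}
Each object of the heart is a retract of some $U(A)_\Lambda$. The $\Lambda$-module
$$\End(U(A)_\Lambda^{\otimes n})\simeq K_0\big((A^{\mathrm{op}}\otimes_kA)^{\otimes n}\big)\otimes\Lambda$$
is free of rank at most $(\dim_kA)^{2n}$. So Example \ref{ex:Schur}(i) applies.

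\subsection*{Theorem \ref{thm:app4}}
The endomorphisms of the $\Gamma$-spectrum $\Sigma^\infty(S^{\times n})_+$ form the Grothendieck group of finite $\Gamma$-sets over $S^{\times2n}$. This is a free abelian group of rank at most $\nu|S|^{2n}$, where $\nu$ is the number of subgroups of $\Gamma$. Hence, for large $n$, some element of $\bbZ[S_n]$ with coprime coefficients acts as zero on this spectrum. It also acts as zero on $(E\wedge S_+)^{\otimes n}$, and it is non-zero over every field. So $\mathrm P(E)$ is Schur-finite.

\end{document}
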